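\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf SUCCESSIVE GENERALIZED PROJECTIONS IN BANACH SPACES:\\
A SHORT PROOF OF CONVERGENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A common point of several convex sets in Hilbert space can be approximated by
projecting onto the sets in turn. The method works because a metric projection
does not increase the distance to any point of the set.

In Banach space this property is lost. Alber \cite{al} restored it by replacing
the squared distance with a Lyapunov functional $V$ and projecting with respect
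to $V$. He applied these generalized projections to two problems:
\begin{itemize}
\item approximation of a common point of convex sets;
\item reduction of a variational inequality to an operator equation.
\end{itemize}
The main theorem of \cite{al} is the convergence theorem for the first problem.
Its one difficult step is to show that two points are close in norm when $V$ is
small. In the proofs known to us, this step rests on a separate theorem about
the convexity of the function $\|x\|^2$ on bounded sets.

In the present paper we show that no such theorem is needed. A small sublevel set
of $V$ is convex and lies between two concentric spheres of nearly equal radii.
By the definition of uniform convexity, such a set has small diameter.

In Section 2 we fix notation and discuss the earlier proofs. In Section 3 we prove
two short lemmas and obtain from them the required properties of the projections.
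In Section 4 we prove all five assertions of Alber's theorem.
The remaining sections are supplements. Section 5 treats other duality mappings
and extends the weak convergence assertion to the spaces $l^p$. Section 6 treats
variational inequalities.

No result of \cite{al} is assumed. We use only the textbook facts listed
in Section 2.

\section{Common Points of Convex Sets. Earlier Proofs}

Let $B$ be a real Banach space, $B^*$ its dual, and $\pr{\varphi}{x}$ the value of
$\varphi\in B^*$ at $x\in B$. Throughout the paper $B$ is uniformly convex, that is,
$$\delta(\epsilon)=\inf\Big\{1-\Big\|\frac{u+v}{2}\Big\|:\ \|u\|\le1,\ \|v\|\le1,\
\|u-v\|\ge\epsilon\Big\}>0,\qquad 0<\epsilon\le2 .$$
It is also smooth, that is, its norm is G\^ateaux differentiable away from the
origin. This includes the uniformly convex and uniformly smooth spaces of
\cite{al}.

We use the following standard facts (see \cite{ci,di}).
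\begin{itemize}
\item The normalized duality mapping $J:B\to B^*$, given by
$\pr{Jx}{x}=\|Jx\|^2=\|x\|^2$, is the G\^ateaux derivative of $\|x\|^2/2$.
\item $B$ is reflexive, so every bounded sequence has a weakly convergent
subsequence.
\item Closed convex sets are weakly closed. Hence continuous convex functions are
weakly lower semicontinuous.
\end{itemize}

Alber's functional is
$$V(\varphi,\xi)=\|\varphi\|^2-2\pr{\varphi}{\xi}+\|\xi\|^2,
\qquad\varphi\in B^*,\ \xi\in B .$$
It has three immediate properties.

\medskip
{\bf 2.a.} $V(\varphi,\xi)\ge(\|\varphi\|-\|\xi\|)^2$, and $V(Jx,x)=0$.

{\bf 2.b.} $V(\varphi,\cdot)$ is continuous and convex, and
$V(\varphi,\cdot)-V(\psi,\cdot)$ is affine.

{\bf 2.c.} $V(Jx,x+\theta h)=\|x+\theta h\|^2-\|x\|^2-2\theta\pr{Jx}{h}=o(\theta)$
as $\theta\to0$.

\medskip
The difficult step mentioned in the Introduction is the implication
\begin{equation}\label{key}
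\{u_k\}\ \mbox{bounded},\quad V(Ju_k,v_k)\to0
\quad\Longrightarrow\quad\|u_k-v_k\|\to0 .
\end{equation}
In \cite[Section 7]{al} it is derived from a parallelogram inequality, Figiel's
inequality for $\delta$, and a lemma of Vladimirov, Nesterov and Chekanov on
uniformly convex functionals. Reich \cite{re} and Alber and Butnariu \cite{ab}
developed the method further in the setting of Bregman distances.

The usual reference for (\ref{key}) today is Kamimura and Takahashi
\cite[Proposition 2]{kt}, where smoothness already replaces uniform smoothness.
They deduce it from the theorem of Z\u{a}linescu \cite{za} and Xu \cite{xu} that
$\|x\|^2$ is uniformly convex on balls. A concise proof of that theorem, due to
Prus, is expounded in \cite{ta}, and a quantitative proof is given in
\cite[Proposition 3.2]{bk}. One can also obtain (\ref{key}) from the total
convexity of powers of the norm \cite{bir}, or from the Xu--Roach inequalities
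\cite{xr}. Sprung \cite{sp} shortened the proof of the latter by using conjugate
functions and the duality between the moduli of convexity and smoothness.

Lemma \ref{shell} below replaces these intermediate theorems with a single
application of the definition of $\delta$. The estimate 2.a is Alber's, and the use
of such estimates to show that two norms are close is classical in the theory of
monotone operators. The additional observation is that 2.a should be applied
at the {\it midpoint} as well. We have not found this argument in the literature,
although it is elementary enough to have been noticed before.

The rest of the proof is a condensed form of the scheme in \cite{al}. That scheme
goes back to Bregman \cite{b65,b67} and, for the uniqueness of the weak limit,
to Opial \cite{op}.

\section{Generalized Projection Operators in Banach Space}

The first lemma uses uniform convexity and the second uses smoothness.

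\begin{lem}\label{shell}
Let $x,y\in B$, $t=\sqrt{V(Jx,y)}$ and $R\ge\|x\|+t$. If $0<\epsilon\le\|x-y\|$,
then
$$\epsilon\,\delta(\epsilon/R)\le4t .$$
In particular, $V(Jx,y)=0$ only if $x=y$.
\end{lem}

{\bf Proof} The convex function $V(Jx,\cdot)$ is at most $t^2$ at $x$ and at $y$,
hence also at $z=(x+y)/2$. By 2.a, the norms of these three points differ from
$\|x\|$ by at most $t$. So for $r=\|x\|+t$ we have $\|x\|,\|y\|\le r$,
$\|z\|\ge r-2t$ and $\epsilon\le2r$. The points $x/r$ and $y/r$ lie in the unit
ball and are at least $\epsilon/R$ apart. Therefore
$$\delta(\epsilon/R)\le1-\|z\|/r\le2t/r\le4t/\epsilon .$$
\eop

Let $\Omega\subset B$ be nonempty, closed and convex. The next lemma is the usual
first order condition for a minimum. It is a form of the basic variational
principle of \cite{al}.

\begin{lem}\label{flat}
Let $g$ be an affine function on $B$. A point $y\in\Omega$ minimizes
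$V(Jy,\cdot)+g$ on $\Omega$ if and only if it minimizes $g$ on $\Omega$.
\end{lem}

{\bf Proof} If $y$ minimizes the sum, then for $\xi\in\Omega$ and $0<\theta\le1$
$$V(Jy,y+\theta(\xi-y))+\theta\,(g(\xi)-g(y))\ge0 .$$
Dividing by $\theta$ and letting $\theta\to0$, we get $g(\xi)\ge g(y)$ by 2.c.
The converse holds because $V(Jy,\cdot)\ge0=V(Jy,y)$.
\eop

\begin{de}[\cite{al}]
For $\varphi\in B^*$, the generalized projection $\pi_\Omega\varphi$ is the point
at which $V(\varphi,\cdot)$ is least on $\Omega$. For $x\in B$ we put
$\Pi_\Omega x=\pi_\Omega Jx$.
\end{de}

The following properties justify the definition and are all that we need.

\medskip
{\bf 3.a.} A minimum point exists.

{\bf Proof} By 2.a a minimizing sequence is bounded. A weak limit of a subsequence
lies in $\Omega$ and is a minimum point by lower semicontinuity.
\eop

{\bf 3.b.} The minimum point $y$ is unique, and
\begin{equation}\label{pyth}
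V(\varphi,y)+V(Jy,\xi)\le V(\varphi,\xi),\qquad\forall\xi\in\Omega .
\end{equation}

{\bf Proof} Let $y$ be any minimum point. Lemma \ref{flat} with
$g=V(\varphi,\cdot)-V(Jy,\cdot)$ gives $g(y)\le g(\xi)$, which is (\ref{pyth}).
If $\xi$ is also a minimum point, then (\ref{pyth}) forces $V(Jy,\xi)=0$, and
$\xi=y$ by Lemma \ref{shell}.
\eop

\section{Method of Successive Generalized Projections}

Let $\Omega_1,\dots,\Omega_m$ be closed convex subsets of $B$ with nonempty
intersection $\Omega_*$, and let $\Pi_i=\Pi_{\Omega_i}$. For $x_0\in B$ the method
is
$$x_{n+1}=\Pi_1\circ\Pi_2\circ\dots\circ\Pi_m\,x_n,\qquad n=0,1,2,\dots$$
We denote by $\{y_k\}$ the ordered sequence of all the intermediate projections:
$$y_0=x_0,\qquad y_{k+1}=\Pi_{m-(k\bmod m)}\,y_k .$$
Thus $x_n=y_{mn}$.

\begin{thm}[Alber {\cite[Section 7]{al}}]\label{main}
Let $\{z_n\}$ be either of the sequences $\{x_n\}$ and $\{y_n\}$. Then:

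\smallskip\noindent
1) $V(Jz_{n+1},\xi)\le V(Jz_n,\xi)$ for all $\xi\in\Omega_*$.

\smallskip\noindent
2) $\{z_n\}$ has a weakly convergent subsequence, and the limit of every such
subsequence belongs to $\Omega_*$.

\smallskip\noindent
3) If $J$ is weakly sequentially continuous, then $\{z_n\}$ converges weakly to a
point of $\Omega_*$.

\smallskip\noindent
For the ordered sequence we also have:

\smallskip\noindent
4) $\sum_{k=0}^\infty V(Jy_k,y_{k+1})<\infty$.

\smallskip\noindent
5) $\|y_k-y_{k+1}\|\to0$ as $k\to\infty$.
\end{thm}

{\bf Proof} Since $\{x_n\}$ is a subsequence of $\{y_k\}$, it is enough to show
that $\{y_k\}$ is bounded and satisfies 1)--5). Fix $\xi\in\Omega_*$ and put
$M=\sqrt{V(Jx_0,\xi)}$. By (\ref{pyth}),
$$V(Jy_k,y_{k+1})\le V(Jy_k,\xi)-V(Jy_{k+1},\xi).$$
This gives 1). Summing over $k$ gives 4), with sum at most $M^2$. By 1) and 2.a we
have $\|y_k\|\le\|\xi\|+M$.

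Hence Lemma \ref{shell} applies to each pair $y_k,y_{k+1}$ with $R=\|\xi\|+2M$. A
step of length at least $\epsilon>0$ contributes at least
$(\epsilon\,\delta(\epsilon/R)/4)^2$ to the series in 4). So there are only
finitely many such steps, which proves 5).

Each $\Omega_i$ contains one of the points $y_{k+1},\dots,y_{k+m}$, so 5) gives
${\rm dist}(y_k,\Omega_i)\to0$. The function ${\rm dist}(\cdot,\Omega_i)$ is
continuous and convex. It therefore vanishes at every weak limit of a subsequence.
Together with boundedness this proves 2).

Finally, let $J$ be weakly sequentially continuous, and let two subsequences
converge weakly to $u$ and $v$. By 2) and 1), the numbers
$$V(Jy_k,u)-V(Jy_k,v)=\|u\|^2-\|v\|^2-2\pr{Jy_k}{u-v}$$
have a limit. Along the first subsequence this limit is $-V(Ju,v)\le0$, and along
the second it is $V(Jv,u)\ge0$. Hence $V(Ju,v)=0$, and $u=v$ by
Lemma \ref{shell}. The bounded sequence $\{y_k\}$ thus has only one weak
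subsequential limit, which proves 3).
\eop

\begin{re}
Because of the square root, Lemma \ref{shell} is quantitatively weaker than the
lower estimates of $V$ in \cite{al,sp,xr}. We do not reprove those estimates, and
Theorem \ref{main} does not require them.
\end{re}

\section{Other Duality Mappings. The Spaces $l^p$}

Let $1<p<\infty$ and $p^{-1}+q^{-1}=1$. The derivative of $\|x\|^p/p$ is the
duality mapping $J_px=\|x\|^{p-2}Jx$, with $J_p0=0$. It is announced in \cite{al}
that Theorem \ref{main} remains true when $J$ and $V$ are replaced everywhere by
$J_p$ and
$$V_p(\varphi,\xi)=q^{-1}\|\varphi\|^q-\pr{\varphi}{\xi}+p^{-1}\|\xi\|^p .$$

The same proof covers this case. We have $V_p(J_px,x)=0$, and the analogues of 2.b
and 2.c hold. The lower bound in 2.a becomes
$$V_p(J_px,\xi)\ge w(\|x\|,\|\xi\|),\qquad w(a,b)=q^{-1}a^p-a^{p-1}b+p^{-1}b^p .$$
The function $w$ is continuous, and it is positive for $a\ne b$ by Young's
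inequality. It tends to infinity when one argument does and the other stays
bounded. This gives the boundedness needed in 3.a and in Section 4. By compactness
it also gives, for each $K>0$ and $0<t\le1$, a number $\tau>0$ such that $a\le K$
and $w(a,b)\le\tau$ imply $|a-b|\le t$.

Now let $\|x\|\le K$, $V_p(J_px,y)\le\tau$ and $0<\epsilon\le\|x-y\|$. The proof of
Lemma \ref{shell} yields $\epsilon\,\delta(\epsilon/(K+1))\le4t$. Since $t$ can be
taken arbitrarily small, (\ref{key}) holds for $V_p$ and $J_p$. In particular,
$V_p(J_px,y)=0$ only if $x=y$. These two facts replace Lemma \ref{shell} in 3.b and
in Section 4, and the rest of the argument is unchanged.

In $l^p$ we have $J_px=(|x_j|^{p-1}{\rm sign}\,x_j)_j$. This mapping is weakly
sequentially continuous, because a sequence in $l^p$ or $l^q$ converges weakly
exactly when it is bounded and converges in each coordinate. So the method built on
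$J_p$ converges weakly in $l^p$, as stated in \cite{al}.

It is known that $J$ itself lacks this continuity in $l^p$ for $p\ne2$. Indeed,
$e_1+e_n\to e_1$ weakly, whereas $J(e_1+e_n)\to2^{2/p-1}Je_1$ weakly. Assertion 3)
therefore does not apply to the original method in these spaces. The next theorem
fills this gap.

\begin{thm}\label{gauge}
Suppose that $J_p$ is weakly sequentially continuous for some $1<p<\infty$. Then
the sequence $\{y_k\}$ of Section 4, built on the normalized mapping $J$, converges
weakly to a point of $\Omega_*$.
\end{thm}

{\bf Proof} Let two subsequences converge weakly to $u,v\in\Omega_*$. We must show
that $u=v$. We may assume that the norms along the subsequences tend to $r$ and $s$
respectively, and that $r\ge s$. Note that $\|u\|\le r$ and $\|v\|\le s$. If $s=0$,
then $0=v\in\Omega_*$. In this case $\|y_k\|^2=V(Jy_k,0)$ is nonincreasing, and
$y_k\to0$.

Let $s>0$. Along the two subsequences $Jy_k$ tends weakly to
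$\varphi=r^{2-p}J_pu$ and $\psi=s^{2-p}J_pv$. Since $V(Jy_k,u)$ and $V(Jy_k,v)$
converge,
\begin{equation}\label{rs}
r^2-s^2=2\pr{\varphi-\psi}{u}=2\pr{\varphi-\psi}{v}.
\end{equation}
Put $a=\|\varphi\|=r(\|u\|/r)^{p-1}$ and $b=\|\psi\|=s(\|v\|/s)^{p-1}$. Then
$\pr{\varphi}{u}=a\|u\|$ and $\pr{\psi}{v}=b\|v\|$, so (\ref{rs}) gives
$$2(a-b)\|u\|\le r^2-s^2\le2(a-b)\|v\| .$$

Suppose that $r>s$. Then $a>b$, and hence $\|u\|\le\|v\|$. It follows that
$\|u\|/r\le\|v\|/s\le1$, and so
$$a-b\le(r-s)(\|v\|/s)^{p-1}\le r-s .$$
We obtain $r^2-s^2\le2(r-s)s$, that is, $(r-s)^2\le0$, a contradiction.

Thus $r=s$, and (\ref{rs}) gives
$$0=\pr{J_pu-J_pv}{u-v}=V_p(J_pu,v)+V_p(J_pv,u).$$
Both terms are nonnegative, so both vanish and $u=v$.
\eop

\begin{co}
In $l^p$, $1<p<\infty$, the method of Section 4 converges weakly to a common point
of the sets $\Omega_1,\dots,\Omega_m$.
\end{co}

\section{Variational Inequalities}

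In conclusion we note that Alber's solution of the second problem is a special case
of Lemma \ref{flat}.

\begin{thm}[Alber {\cite[Section 8]{al}}]
Let $A:B\to B^*$ be any operator, $f\in B^*$ and $\alpha>0$. A point $x\in\Omega$
satisfies
$$\pr{Ax-f}{\xi-x}\ge0,\qquad\forall\xi\in\Omega,$$
if and only if $x=\pi_\Omega(Jx-\alpha(Ax-f))$.
\end{thm}

{\bf Proof} For $\varphi=Jx-\alpha(Ax-f)$ we have
$V(\varphi,\cdot)=V(Jx,\cdot)+g$, where
$g(\xi)=2\alpha\pr{Ax-f}{\xi}+{\rm const}$. The equation says that $x$ minimizes
$V(Jx,\cdot)+g$ on $\Omega$. The inequality says that $x$ minimizes $g$ on
$\Omega$. These are equivalent by Lemma \ref{flat}.
\eop

\end{document}
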